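# Oracle posteriors and confidence sets for the projection subspace with Gaussian process priors in high dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** This paper studies Bayesian inference on the central subspace of a regression model with $d$ standard Gaussian covariates. The link function, its smoothness $\beta$ and its number $k$ of arguments are unknown. The prior combines a random dimension, a uniform orientation and a rescaled Gaussian process. Odin, Bachoc and Lagnoux proved that, for fixed $d$, such a posterior approaches subspaces containing the true one. We show that, with a penalty on the dimension, it recovers both the dimension and the subspace whenever $d=o(n)$.

Our main result is that the posterior of the subspace merges in total variation with the posterior of an oracle who knows the link. Suppose that $\beta>\max(2,1+k/2)$ and that the process is conditioned to be bounded by $\log n$. Then merging holds for $d\le n^\gamma$ with $\gamma<2(\beta-1)/(2\beta+k)$, and no procedure achieves it for larger $\gamma$. A slightly smaller exponent holds without conditioning. As a consequence, every rotation-equivariant credible set is an asymptotically exact confidence set. For infinitely smooth links this is true for every $\gamma<1$, well beyond the range $d^2\ll n$ of the usual Bernstein–von Mises theorems.

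## 1 Introduction

Consider a regression function of $d$ variables that depends on them only through a $k$-dimensional linear subspace $\mathcal S^*$, the *central subspace*. If the function has smoothness $\beta$, it can be estimated at the rate $n^{-\beta/(2\beta+k)}$ instead of $n^{-\beta/(2\beta+d)}$. In sufficient dimension reduction, the subspace is itself the target. One wants to find its dimension, estimate it efficiently and give a valid confidence region, with $d$ as large as possible.

On the frequentist side, efficient estimators are known for fixed $d$ [MZ13]. Sliced inverse regression is consistent when $d/n\to0$ and attains the rate $\sqrt{d/n}$, under conditions that exclude even links [LZL18, LLHL21]. For single-index models, [SUI24] give coordinatewise confidence intervals when $d$ is proportional to $n$.

On the Bayesian side, Gaussian process priors with subspace projection were introduced in [TZG10]. They adapt to $\beta$ and $k$ [Tok11], through the rescaling technique of [VZ09]. Odin, Bachoc and Lagnoux [OBL24] extend these contraction rates to $d$ of order $n^{k/(2\beta+k)}$. For fixed $d$, they also show that the posterior approaches subspaces containing $\mathcal S^*$, at the nonparametric rate. They conjecture that the dimension is recovered too, possibly after penalizing large dimensions. They also suggest that covariates supported on all of $\mathbb R^d$ should allow subspace recovery with growing $d$. Both suggestions are modeled on the variable selection theorem of [JT21], which assumes a Gaussian design.

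Contraction does not tell whether credible sets can be trusted. The standard way to settle this is a Bernstein–von Mises theorem. With an unknown nuisance function, such theorems concern a target of fixed dimension [Cas12, BK12, CR15, MV26, Ros26]. Even for generalized linear models with a known link, the standard sufficient condition is $d^2\ll n$ [Kat23].

We avoid Gaussian approximation and compare the posterior directly with the *oracle posterior*, which uses the true link and a uniform orientation. By invariance, the oracle has exact frequentist coverage in every dimension. We determine the growth exponent of $d$ up to which it can be reproduced without knowing the link. To our knowledge, no coverage result was available for this prior, even for fixed $d$.

Section 2 sets up the model. Section 3 defines the prior and proves the two suggestions of [OBL24] for a Gaussian design and a penalized dimension (Theorem 3.1). Section 4 contains the merging theorem (Theorem 4.1), the matching lower bound (Theorem 4.2) and their consequences. Proofs and lemmas are in the Appendix.

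Several ingredients are borrowed. Exact coverage under Haar priors is classical [Eat89]. Exchanging the truth with a posterior draw is known as the Nishimori identity; see [BKM+19]. Lemma 5.2 is the usual change of measure of posterior contraction theory [GGV00], applied after averaging over orientations. Local strong convexity of empirical risks is studied in [MBM18], and local log-Sobolev inequalities are used for Laplace approximations in [KGB22, Kat23]. The new step is to bound the divergence between two non-Gaussian posteriors from above and from below by the same quantity, which forces it to be small.

## 2 Problem formulation

### 2.1 Notation and definitions

We write $\ell=\log n$ and $\|\cdot\|$ for Euclidean and Frobenius norms. The total variation distance takes values in $[0,1]$. Let $\mu$ be the standard Gaussian law on $\mathbb R^k$ and $\|\cdot\|_2$ the norm of $L^2(\mu)$. For $\beta=j+r$, with $j$ an integer and $r\in(0,1]$, the norm $\|g\|_\beta$ is the maximum of the uniform norms of $g,\dots,\nabla^jg$ and of the $r$-Hölder constant of $\nabla^jg$. For $R$ in the orthogonal group $\mathcal O_k$, we set $g_R(z)=g(R^\top z)$.

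A *$b$-frame* is a $d\times b$ matrix with orthonormal columns, and $dU$ is the uniform (Haar) law on frames. We write $P_{\mathcal S}$ for the orthogonal projection onto a subspace $\mathcal S$.

Complete a $k$-frame $U_0$ into an orthogonal matrix $(U_0,U_0^\perp)$. The *chart centered at $U_0$* is
$$U(\theta)=(U_0+U_0^\perp\theta)(I+\theta^\top\theta)^{-1/2},\qquad \theta\in\mathbb R^{(d-k)\times k}.$$
Almost every $k$-frame is uniquely written $U(\theta)R$ with $R\in\mathcal O_k$, and $\theta$ parametrizes its span. The singular values of $\theta$ are the tangents of the principal angles with the span of $U_0$. Under $dU$, the variables $\theta$ and $R$ are independent, $R$ is uniform, and $\theta$ has density $J(\theta)\propto\det(I+\theta^\top\theta)^{-d/2}$.

### 2.2 Bayesian framework for regression

The data $\mathcal D$ are $n$ independent pairs
$$X_i\sim\mathcal N(0,I_d),\qquad Y_i=g^*(U^{*\top}X_i)+\varepsilon_i,$$
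where the $\varepsilon_i$ are standard normal and independent of the $X_i$. The $k$-frame $U^*$ spans $\mathcal S^*$. The integer $k$ is fixed, and $d=d_n>k$ may grow.

**Assumption 2.1 (True link).** The link $g^*$ belongs to the class $\mathcal F=\mathcal F(\beta,K,\lambda)$ of functions $g$ such that $\|g\|_\beta\le K$ and, for $Z\sim\mu$ and every unit vector $e$,
$$\mathbb E\operatorname{Var}\big(g(Z)\mid Z-\langle e,Z\rangle e\big)\ge\lambda .$$

A given link satisfies the last condition for some $\lambda>0$ exactly when it is constant in no direction, that is, when $k$ is minimal. Symmetric links are allowed. For $\beta>1$, the Gaussian Poincaré inequality gives
$$M:=\int\nabla g^*\,\nabla g^{*\top}d\mu\succeq\lambda I.$$

For a link $g$ and a frame $U$, let $P_{g,U}$ be the law of the data. The likelihood is $L(g,U)=\prod_i\phi(Y_i-g(U^\top X_i))$, with $\phi$ the standard normal density. The *oracle posterior* is
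$$\Pi^*(dU\mid\mathcal D)=L(g^*,U)\,dU/m^*,\qquad m^*=\int L(g^*,U)\,dU .$$
We also view it as a law on $\mathcal S=\operatorname{span}(U)$.

## 3 Subspace recovery

### 3.1 Prior specification

We use the hierarchy of [Tok11, OBL24]. Draw a dimension $\Gamma\in\{1,\dots,d\}$. Given $\Gamma=b$, draw independently a uniform $b$-frame $U$, a scale $A$, and a centered Gaussian process $W$ on $\mathbb R^b$ with covariance $e^{-\|z-z'\|^2}$. Set $g(z)=W(Az)$ and $\mathcal S=\operatorname{span}(U)$.

**Assumption 3.1 (Rescaling measures).** Given $\Gamma=k$, the scale has a density $\pi_A$ such that, for some positive constants $D_1,\dots,D_4$ and all large $t$,
$$D_1e^{-D_2t^k\log^{k+1}t}\le\pi_A(t)\le D_3e^{-D_4t^k}.$$

This covers the rescaling measures of [OBL24]. We call the resulting prior *plain*. In the *bounded* prior, the law of $g$ given $\Gamma$ is conditioned on $\sup_{\|z\|\le2n}|g(z)|\le\log n$. Given $\Gamma=k$, this event has prior probability tending to one.

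**Assumption 3.2 (Prior on the dimension).** We have $\Pi(\Gamma=b)\propto e^{-bp_n}$, where $p_n=o(n)$ and $p_n\ge N_n:=n^{k/(2\beta+k)+\eta}$ for some $\eta>0$.

The choice $p_n=n/\log n$ suits all $\beta$ and $k$. The penalty has no effect on the posterior given $\Gamma$.

### 3.2 Posterior consistency

**Theorem 3.1.** *Let $\beta>0$ and $d=o(n)$. Under Assumptions 2.1, 3.1 and 3.2, for the plain or the bounded prior, there is a constant $C$ such that*
$$\inf_{g^*\in\mathcal F,\;U^*}\mathbb E\,\Pi\Big(\Gamma=k,\ \ \|P_{\mathcal S}-P_{\mathcal S^*}\|^2\le C\,\frac{d\log(en/d)+N_n}{n}\ \Big|\ \mathcal D\Big)\longrightarrow1 .$$

No upper limit on the smoothness of $g^*$ is needed, in contrast with [JT21]. The condition $d=o(n)$ is necessary even for a known link, by Fano's inequality on a small ball of subspaces; compare [LLHL21].

## 4 Main result for the central subspace

### 4.1 Merging with the oracle

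Define
$$\gamma^*=\frac{2(\beta-1)}{2\beta+k}.$$

**Theorem 4.1.** *Let Assumptions 2.1 and 3.1 hold, and let $d\le n^\gamma$. Suppose that either*

1. *the prior is bounded, $\beta>\max(2,1+k/2)$ and $\gamma<\gamma^*$; or*
2. *the prior is plain, $\beta>k+1$ and $\gamma<(2\beta-2-k)/(2\beta+k)$.*

*Then*
$$\sup_{g^*\in\mathcal F,\;U^*}\mathbb E\,\big\|\Pi(\mathcal S\in\cdot\mid\Gamma=k,\mathcal D)-\Pi^*(\mathcal S\in\cdot\mid\mathcal D)\big\|_{\rm TV}\longrightarrow0 .$$
*Under Assumption 3.2, the same holds without conditioning on $\Gamma=k$.*

Both exponents tend to one as $\beta\to\infty$. Hence a single prior covers every $\gamma<1$ for links with bounded derivatives of all orders. No undersmoothing, self-similarity or prior-shift condition is required. The proof is not specific to Gaussian processes; Proposition 5.1 gives the general statement.

### 4.2 Optimality of the growth rate

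The number $n^{-\gamma^*}$ is the squared minimax rate for estimating $\nabla g^*$. Roughly, an error in the gradient perturbs each of the $k(d-k)$ coordinates of the score, and these perturbations add up. The next theorem shows that this loss cannot be avoided.

**Theorem 4.2.** *Let $\beta>\max(2,1+k/2)$, $\gamma^*<\gamma<1$ and $d=\lfloor n^\gamma\rfloor$. There exist $K,\lambda>0$ such that, for every sequence of data-dependent probability measures $\widehat\Pi$ on subspaces,*
$$\liminf_{n\to\infty}\ \sup_{g^*\in\mathcal F,\;U^*}\mathbb E\,\big\|\widehat\Pi-\Pi^*(\mathcal S\in\cdot\mid\mathcal D)\big\|_{\rm TV}\ge\frac12 .$$

Thus $\gamma^*$ is the critical exponent, and the bounded prior attains it without knowing $\beta$ or $k$.

### 4.3 Coverage and efficiency

A set or an estimator is *equivariant* if replacing every $X_i$ by $QX_i$, with $Q\in\mathcal O_d$, rotates it by $Q$. Examples are highest posterior density regions, and balls around the leading eigenspace of the posterior mean of $P_{\mathcal S}$.

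**Corollary 4.3.** *Under the conditions of Theorem 4.1 and Assumption 3.2, the following hold uniformly over $g^*\in\mathcal F$ and $U^*$.*

1. *If $\widehat C$ is equivariant and $\Pi(\mathcal S\in\widehat C\mid\mathcal D)=1-\alpha$, then $P_{g^*,U^*}(\mathcal S^*\in\widehat C)\to1-\alpha$.*
2. *Take any sequence of rotation-invariant losses on subspaces with values in $[0,1]$. The risk of an equivariant Bayes estimator exceeds by at most $o(1)$ the minimax risk over $U^*$ of estimators that know $g^*$.*

To describe the shape of the posterior, center the chart at $U^*$ and set
$$\hat\theta=\frac1n\sum_i\varepsilon_i\,(U^{*\perp})^\top X_i\,\nabla g^*(U^{*\top}X_i)^\top M^{-1}.$$
Let $\mathcal N_n$ be the law of $\hat\theta+G$, where $G$ has independent $\mathcal N(0,M^{-1}/n)$ rows.

**Corollary 4.4.** *Under the same conditions, a posterior draw $\theta$ and a draw $\theta'\sim\mathcal N_n$ can be coupled, given the data, so that $\|\theta-\theta'\|=o_P(\sqrt{d/n})$. If moreover $\gamma<1/3$, then $\|\Pi(\theta\in\cdot\mid\mathcal D)-\mathcal N_n\|_{\rm TV}\to0$ in probability.*

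Since $\mathbb E\|\hat\theta\|^2=(d-k)\operatorname{tr}(M^{-1})/n$, the posterior contracts at the rate $\sqrt{d/n}$, with no logarithm and with the information matrix of the known-link model. For fixed $d$, this is a semiparametric Bernstein–von Mises theorem.

The results have limits. They concern regression with a Gaussian design of known covariance, a known noise level, a bounded link and fixed $k$. We do not decide whether the penalty can be dropped, so the conjecture of [OBL24] for an unpenalized prior and a general design on the ball is not settled here. We do not know whether the plain prior reaches $\gamma^*$. Finally, Theorem 4.2 rules out merging, but not the coverage of particular sets.

## 5 Appendix

The constants $c,C$ depend only on $k,\beta,K,\lambda$, the prior and the exponents in use. We write "w.h.p." for "with probability tending to one, uniformly over $\mathcal F$".

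The design and the priors are rotation invariant, so the expectations in Theorems 3.1 and 4.1 do not depend on $U^*$. We may therefore draw $U^*$ uniformly. The data then have density $m^*$ with respect to the design law times Lebesgue measure, and $U^*$ has conditional law $\Pi^*(\cdot\mid\mathcal D)$. This gives the *exchange principle*: a property of $(U^*,\mathcal D)$ that holds w.h.p. also holds w.h.p. when $U^*$ is replaced by an oracle draw.

Let $X$ be the design matrix. We work on the event
$$\Omega=\{\|X\|_{\rm op}\le3\sqrt n,\ \max_i|Y_i|\le n\},$$
which holds w.h.p. On $\Omega$, we have $\|X_i\|\le n$ for every $i$.

We use the log-Sobolev and transport inequalities [BE85, BL00]. If $\pi\propto e^{-V}$ on a convex body and $\nabla^2V\succeq\kappa I$, then
$$\frac\kappa2W_2^2(\pi',\pi)\le{\rm KL}(\pi',\pi)\le\frac1{2\kappa}\int\Big\|\nabla\log\frac{d\pi'}{d\pi}\Big\|^2d\pi' .\tag{5.1}$$
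The lemmas quoted below are stated and proved in Section 5.5.

### 5.1 Proof of Theorem 3.1

By Lemmas 5.2(b) and 5.6(a), the marginal likelihood of the model $\Gamma=k$ is w.h.p. at least $e^{-N_n/2}m^*$. The full marginal likelihood is then at least $\Pi(\Gamma=k)e^{-N_n/2}m^*$. By Lemma 5.2(a),
$$\mathbb E\,\Pi(\Gamma>k\mid\mathcal D)\le e^{N_n/2}\frac{\Pi(\Gamma>k)}{\Pi(\Gamma=k)}+o(1)\le2e^{N_n/2-p_n}+o(1)\to0 .$$
Next apply Lemma 5.3 with $N=N_n+kp_n=o(n)$. This excludes $\Gamma<k$, because the discrepancy $\delta$ of that lemma is then at least one. Finally, apply Lemma 5.3 to the prior conditioned on $\Gamma=k$, with $N=N_n$. This gives the stated radius. ∎

### 5.2 Proof of Theorem 4.1

#### 5.2.1 A general merging result

Let $\nu$ be a prior on links of $k$ variables that is invariant under $g\mapsto g_R$. Let $\Pi^\nu(\cdot\mid\mathcal D)$ be the posterior for the prior $\nu(dg)\,dU$. Write $\|f\|_\circ^2=\int_{\|z\|\le n}\|f\|^2d\mu$.

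Consider numbers $\ell^2\le N_0\le N$ and $a,B\in[1,n]$, and a rotation-invariant set $\mathcal G$ of $C^1$ links, satisfying the following conditions.

* **(H1)** We have $\nu(n\|g-g^*\|_2^2\le N_0/\ell)\ge e^{-N_0/2}$ and $\nu(\mathcal G^c)\le e^{-2N_0}$.
* **(H2)** Every $g\in\mathcal G$ satisfies $|g|\le B$ and $\|\nabla g\|\le aB$ on $\{\|z\|\le n\}$, and
$$\|\nabla(g-g^*)\|_\circ^2\le a^2\big(\|g-g^*\|_\circ^2+N/n\big).$$
* **(H3)** The set $\mathcal G$ contains a $1/n$-net of at most $e^N$ elements for the uniform norm on $\{\|z\|\le\ell\}$.

By invariance, (H2) also holds with $g_R^*$ in place of $g^*$. Given a chart and a radius $\rho$, define
$$\Lambda(g)=\int_{\|\theta\|\le\rho}L(g,U(\theta))J(\theta)\,d\theta,\qquad \pi_g(d\theta)=\frac{L(g,U(\theta))J(\theta)}{\Lambda(g)}\mathbf 1_{\|\theta\|\le\rho}\,d\theta .$$
Since $L(g,U(\theta)R)=L(g_R,U(\theta))$, the oracle conditioned on $\|\theta\|\le\rho$ is
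$$w(dR)\,\pi_{g_R^*}(d\theta),\qquad w(dR)\propto\Lambda(g_R^*)\,dR .$$
Likewise, condition $\Pi^\nu(\cdot\mid\mathcal D)$ on $\{g\in\mathcal G,\ \|\theta\|\le\rho\}$ and absorb $R$ into the link. The result is $\tilde\nu(dg)\pi_g(d\theta)$, with $\tilde\nu(dg)\propto\Lambda(g)\mathbf 1_{\mathcal G}(g)\nu(dg)$.

**Proposition 5.1.** *Assume $\beta>2$, (H1)–(H3), and*
$$n\rho^2\ge\ell(d+N),\qquad\rho^2a^2B^2N\to0 .$$
*The following holds w.h.p., simultaneously for all centers $U_0$. If $\Pi^\nu(\cdot\mid\mathcal D)$ and $\Pi^*(\cdot\mid\mathcal D)$ both give mass $1-o(1)$ to $\{\|\theta\|\le\rho\}$, then*
$$\int\big\|\Pi^\nu(\theta\in\cdot\mid\mathcal D)-\pi_{g_R^*}\big\|_{\rm TV}\,w(dR)=o(1).$$

*Proof.* By (H1) and Lemma 5.2, w.h.p. the marginal likelihood is at least $e^{-N_0}m^*$ and $\Pi^\nu(\mathcal G\mid\mathcal D)=1-o(1)$. Below, "most" means outside a set of measure $o(1)$. Differentiating the chart in a unit direction $\vartheta$, at a point with $\|\theta\|\le\rho$, gives
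$$\|\dot U-U_0^\perp\vartheta\|+\|U^\top\dot U\|\le C\rho,\qquad\|\ddot U\|\le C .\tag{5.2}$$

**Step 1: the oracle.** We have $\int\Lambda(g_R^*)\,dR\ge m^*/2$. Hence, outside a set of $w$-measure at most $2/n$,
$$\Lambda(g_R^*)\ge m^*/n .\tag{5.3}$$
By the exchange principle, the conclusion of Lemma 5.4 holds with $U^*$ replaced by most oracle draws $U(\tilde\theta)R$. All frames $U(\theta)R$ with $\|\theta\|\le\rho$ lie within $C\rho$ of such a draw. Moreover, the Hessian of $\log J$ is $O(d)$. Together with (5.2), this shows that for $w$-most $R$, all $\|\theta\|\le\rho$ and all unit $\vartheta$,
$$\Big|-\tfrac1n\,\partial_\vartheta^2\log\pi_{g_R^*}(\theta)-\operatorname{tr}(\vartheta RMR^\top\vartheta^\top)\Big|\le C\rho\ell=o(1).\tag{5.4}$$
In particular, (5.1) applies to $\pi_{g_R^*}$ with $\kappa=\lambda n/2$.

**Step 2: the normalizing constants.** We claim that w.h.p.
$$\sup_{g\in\mathcal G}\Lambda(g)\le e^{2N}m^* .\tag{5.5}$$
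Let $(g_j)$ be the net of (H3). Put $\omega(z)=2/n$ for $\|z\|\le\ell$ and $\omega(z)=2B$ otherwise. Define
$$\bar p_j(y\mid z)=\mathbf 1_{\|z\|\le n}\sup_{|t-g_j(z)|\le\omega(z)}\phi(y-t),\qquad I_j=\int\prod_i\bar p_j(Y_i\mid U^\top X_i)\,dU .$$
We have $\int\bar p_j(y\mid z)\,dy\le1+\omega(z)$ and $\int\omega\,d\mu\le3/n$. Since the data have density $m^*$, it follows that $\mathbb E[I_j/m^*]\le e^3$. Hence $\max_jI_j\le ne^Nm^*$ w.h.p.

Let $g\in\mathcal G$ be within $1/n$ of $g_j$, and let $\|R-I\|\le n^{-4}$. By (H2), $|g_{R^\top}-g_j|\le\omega$ on $\{\|z\|\le n\}$. Therefore $L(g,U(\theta))=L(g_{R^\top},U(\theta)R)$ is at most the integrand of $I_j$ at $U=U(\theta)R$. These $R$ have Haar measure at least $n^{-C}$. Integrating over $\theta$ and $R$ gives $\Lambda(g)\le n^CI_j$, which proves (5.5).

**Step 3: posterior draws behave like the truth.** For $g\in\mathcal G$, a frame $U$ and $R\in\mathcal O_k$, set
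$$\Delta=g-g_R^*,\qquad u=n\|\Delta\|_\circ^2+B^2N,\qquad Z_i=U^\top X_i,\qquad e_i=Y_i-g(Z_i),$$
$$F=\log\frac{L(g,U)}{L(g_R^*,U)}=\sum_ie_i\Delta(Z_i)+\frac12\sum_i\Delta(Z_i)^2,\qquad\xi_i=e_i\nabla\Delta(Z_i)-\Delta(Z_i)\nabla g_R^*(Z_i).$$
Under $P_{g,U}$, the variables $e_i$, $Z_i$ and $(I-UU^\top)X_i$ are independent and Gaussian. For $x>0$, the following hold on $\Omega$ outside an event of $P_{g,U}$-probability $Ce^{-x}$:
$$\begin{aligned}
F&\ge\tfrac14\textstyle\sum_i\Delta(Z_i)^2-2x,\\
\big|\textstyle\sum_i\Delta(Z_i)^2-n\|\Delta\|_\circ^2\big|&\le\tfrac n2\|\Delta\|_\circ^2+CB^2x,\\
\textstyle\sum_ie_i^2\|\nabla\Delta(Z_i)\|^2&\le2n\|\nabla\Delta\|_\circ^2+Ca^2B^2x,\\
\big\|\textstyle\sum_i(I-UU^\top)X_i\xi_i^\top\big\|^2&\le C(d+x)\textstyle\sum_i\|\xi_i\|^2 .
\end{aligned}\tag{5.6}$$
The first line is a Chernoff bound given the $Z_i$, and the second is Bernstein's inequality. The third is a Chernoff bound based on $\mathbb E\exp(e_i^2t/4)\le1+t/2$ for $t\in[0,1]$. The fourth is a chi-square bound given all the $(Z_i,e_i)$, which determine the $\xi_i$.

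Take $x=5N$ and use (H2). We obtain
$$F\ge\frac u8-CB^2N,\qquad\sum_i\|\xi_i\|^2\le Ca^2u,\qquad\Big\|\sum_i(I-UU^\top)X_i\xi_i^\top\Big\|^2\le C(d+N)a^2u .\tag{5.7}$$
Let $\mathcal E$ be the event that (5.7) holds for every $R$. On $\Omega$, all these quantities are $n^C$-Lipschitz in $R$. A net of $\mathcal O_k$ with $n^C$ points therefore gives $P_{g,U}(\Omega\setminus\mathcal E)\le e^{-4N}$.

By Lemma 5.2(a), w.h.p. the posterior mass of $\{g\in\mathcal G\}\setminus\mathcal E$ is at most $e^{-2N}$. The event $\mathcal E$ is unchanged when $(g,UR')$ is replaced by $(g_{R'},U)$. Hence, for $\tilde\nu$-most $g$,
$$\pi_g\big(\theta:\ \mathcal E\text{ fails at }(g,U(\theta))\big)\le e^{-N}.\tag{5.8}$$

**Step 4: two bounds on one divergence.** Fix $g$ satisfying (5.8) and $R$ satisfying (5.3) and (5.4). View $F$ as a function of $\theta$. Its derivative in a unit direction $\vartheta$ is $\sum_i\xi_i^\top\dot U^\top X_i$. Split
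$$\dot U=(I-UU^\top)\dot U+UU^\top\dot U .$$
On $\mathcal E$, the first part is controlled by the last inequality in (5.7). By (5.2) and the definition of $\Omega$, the second contributes at most $C\rho\sqrt n(\sum_i\|\xi_i\|^2)^{1/2}$. Thus $\|\nabla F\|^2\le Cn\rho^2a^2u$ on $\mathcal E$.

Outside $\mathcal E$, both $|F|$ and $\|\nabla F\|$ are at most $n^C$. This part is negligible by (5.8), since $N\ge\ell^2$. The log-Sobolev inequality (5.1) now gives
$${\rm KL}(\pi_g,\pi_{g_R^*})\le C\rho^2a^2u .$$
On the other hand, by (5.3), (5.5) and (5.7),
$${\rm KL}(\pi_g,\pi_{g_R^*})=\int F\,d\pi_g-\log\frac{\Lambda(g)}{\Lambda(g_R^*)}\ge\frac u8-CB^2N .$$
Since $\rho a\to0$, the two bounds force $u\le CB^2N$. Substituting in the first one yields
$${\rm KL}(\pi_g,\pi_{g_R^*})\le C\rho^2a^2B^2N\to0 .$$
Apply Pinsker's inequality and integrate with respect to $\tilde\nu$ and $w$. ∎

#### 5.2.2 Application to the Gaussian process prior

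Let $\nu$ be the law of the link given $\Gamma=k$, and put $a_n=n^{1/(2\beta+k)}$. By Lemma 5.6(b), conditions (H1)–(H3) hold with $a=a_n$ and $N=a_n^k$, up to factors $n^{O(\eta)}$ with $\eta$ arbitrarily small. Up to the same factors, $B^2=1$ for the bounded prior and $B^2=a_n^k$ for the plain prior.

Take $U_0=U^*$ and $n\rho^2=C\ell(d+N)$. By Lemma 5.3, both posteriors concentrate on $\{\|\theta\|\le\rho\}$. Since $n=a_n^{2\beta+k}$,
$$\rho^2a^2B^2N\le n^{O(\eta)}\,(d+a_n^k)\,B^2\,a_n^{2-2\beta}.$$
For small $\eta$, this tends to zero in both cases of the theorem. By Proposition 5.1, the posterior of $\theta$ is within $o(1)$ of $\int\pi_{g_R^*}\,w(dR)$. This mixture is the oracle conditioned on an event of mass $1-o(1)$, which proves the first assertion. The second follows from Theorem 3.1. ∎

### 5.3 Proof of Theorem 4.2

Since $1-\gamma^*=(k+2)/(2\beta+k)$, we can choose $\alpha$ with
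$$\frac{1-\gamma}{k+2}<\alpha<\min\Big(\frac1{2\beta+k},\frac{1-\gamma}2\Big).$$
Set $q=\lfloor n^\alpha\rfloor$ and $h^2=q^k/(n\ell)$. Then $hq^\beta\le1$ and $q^k=o(d)$. Moreover, $dq^2/n$ tends to zero polynomially, and $\kappa_n:=dh^2q^2\to\infty$.

Fix a nonzero smooth function $\psi$ supported in $(0,1)^k$. For signs $\tau_j=\pm1$, put
$$g_\tau(z)=e^{-\|z\|^2}+h\sum_{j\in\{0,\dots,q-1\}^k}\tau_j\,\psi(qz-j).$$
These links belong to $\mathcal F$ for suitable $K$ and $\lambda$. Write $g_{\tau,R}=(g_\tau)_R$. The first term is radial, so any difference $\Delta=g_{\tau,R}-g_{\tau',R'}$ satisfies
$$\|\nabla^s\Delta\|_\infty\le C_s\,hq^s\qquad\text{for all }s\ge0.\tag{5.9}$$

Draw $\tau$ and $U^*$ uniformly, and let $(\tau',U')$ be a draw from the resulting posterior. Let $\Pi^\tau$ be the oracle law of $\mathcal S$ for the link $g_\tau$. The pairs $(\tau,\mathcal D)$ and $(\tau',\mathcal D)$ have the same law, so
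$$\mathbb E\|\Pi^\tau-\Pi^{\tau'}\|_{\rm TV}\le2\,\mathbb E\|\widehat\Pi-\Pi^\tau\|_{\rm TV}.$$
It suffices to show that the left side tends to one.

**Step 1: the two links are separated.** Given $U^*$, compare with the link $e^{-\|z\|^2}$. This bounds the mutual information by $I(\tau;\mathcal D)\le Cnh^2=Cq^k/\ell$.

Sign vectors at Hamming distance at least $q^k/4$ give gradients at $L^2(\mu)$ distance at least $c_1hq$. A Hamming ball of radius $q^k/4$ contains a proportion at most $e^{-q^k/8}$ of all sign vectors. Using a net of $\mathcal O_k$, we see that for small $c$ and each $\tau'$, the inequality
$$\inf_{R,R'}\|\nabla(g_{\tau,R}-g_{\tau',R'})\|_2\ge chq\tag{5.10}$$
fails for a proportion at most $n^Ce^{-q^k/8}$ of the $\tau$. By Fano's inequality, (5.10) holds w.h.p.

**Step 2: reduction to one chart.** Center the chart at $U^*$ and set $n\rho^2=d\ell^2$. The uniform prior on the links $g_\tau$ has marginal likelihood at least $2^{-q^k}m^*$. By Lemma 5.3, the span of $U'$ lies in $\{\|\theta\|\le\rho/2\}$ w.h.p. Hence $\Pi^{\tau'}$ gives this ball mass $1-o(1)$. The same lemma gives the same conclusion for $\Pi^\tau$.

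Apply Proposition 5.1 to the true link $g_\tau$, with $\nu$ the law of $g_{\tau,R}$ for uniform $R$. The posterior of $\mathcal S$ is then $\Pi^\tau$. Conditions (H1)–(H3) hold with $\mathcal G$ the orbit of $g_\tau$ and
$$N_0=N=\ell^2,\qquad B=C,\qquad a=Cqn^\eta .$$
For (H2), use (5.9) with large $s$, Taylor's formula, and Lemma 5.5 with $\bar a=qn^\eta$. For small $\eta$, we have $\rho^2a^2B^2N\to0$.

The proposition allows any center, so it also applies to $g_{\tau'}$ in the same chart. Thus, w.h.p., there are links $g=g_{\tau,R}$ and $g'=g_{\tau',R'}$ such that
$$\|\Pi^\tau-\pi_g\|_{\rm TV}+\|\Pi^{\tau'}-\pi_{g'}\|_{\rm TV}=o(1),$$
and such that $\pi_g$ satisfies (5.4).

**Step 3: the likelihood ratio is steep.** Let $\Delta=g-g'$ and $F(\theta)=\log\{L(g,U(\theta))/L(g',U(\theta))\}$. Condition on $(\tau,U^*)$. We first treat fixed $\tau',R,R'$ satisfying (5.10).

Put $Z_i=U^{*\top}X_i$ and $V_i=(U^{*\perp})^\top X_i$. Then $\nabla F(0)=\sum_iV_i\xi_i^\top$, where
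$$\xi_i=(Y_i-g(Z_i))\nabla\Delta(Z_i)-\Delta(Z_i)\nabla g'(Z_i)=\varepsilon_i\nabla\Delta(Z_i)+O(h).$$
By (5.9), (5.10) and Bernstein's inequality, $\sum_i\|\xi_i\|^2\ge cnh^2q^2$ with probability $1-e^{-cn}$. The $V_i$ are independent of the $\xi_i$. A chi-square bound then gives, with probability $1-Ce^{-cd}$,
$$\|\nabla F(0)\|\ge c\,hq\sqrt{nd}=c\sqrt{n\kappa_n}.$$
Since $q^k+\ell=o(d)$, a union bound over $\tau'$ and over a net of pairs $(R,R')$ makes this uniform.

Next, write
$$F(\theta)=\sum_i\Big[Y_i\,\Delta(U(\theta)^\top X_i)-\tfrac12(g^2-g'^2)(U(\theta)^\top X_i)\Big].$$
The mean of the second term does not depend on $\theta$. The Gaussian pair $(U^{*\top}X_1,U(\theta)^\top X_1)$ has a symmetric cross-covariance, so it is exchangeable. The first term therefore has mean
$$\mathbb E\big[g_\tau(U(\theta)^\top X_1)\,\Delta(U^{*\top}X_1)\big],$$
whose second derivatives in $\theta$ are $O(h)$.

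After truncating the noise at $\ell$, the second derivative of each summand has sub-exponential norm at most $Chq^2\ell$, by (5.9). The net argument of Lemma 5.4 gives, w.h.p. and uniformly,
$$\|\nabla^2F\|_{\rm op}\le Ch\big(n+q^2\sqrt{nd\ell^3}\big).$$
Multiplied by $\rho$, this is $o(hq\sqrt{nd})$. Hence, with $v=\nabla F(0)/\|\nabla F(0)\|$,
$$\partial_vF\ge c\sqrt{n\kappa_n}\qquad\text{on }\{\|\theta\|\le\rho\}.\tag{5.11}$$

**Step 4: singularity.** On each line parallel to $v$, the conditional density $p$ of $\pi_g$ satisfies $(\log p)''\ge-Cn$, by (5.4). Start from a point with $\|\theta\|\le\rho/2$ and integrate over a length $n^{-1/2}$, on the side where the slope of $p$ is nonnegative. This shows that $p\le C\sqrt n$ at that point.

Write $d\pi_g/d\pi_{g'}=e^{F-c_0}$. By (5.11), the set $\{|F-c_0|\le t\}$ meets each line in a length at most $Ct/\sqrt{n\kappa_n}$. Therefore
$$1-\|\pi_g-\pi_{g'}\|_{\rm TV}\le2e^{-t}+\pi_g(|F-c_0|\le t)\le2e^{-t}+\frac{Ct}{\sqrt{\kappa_n}}+\pi_g(\|\theta\|>\rho/2).$$
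With $t=\kappa_n^{1/4}$, the right side tends to zero. ∎

### 5.4 Proofs of the corollaries

*Proof of Corollary 4.3.* The coverage of an equivariant set does not depend on $U^*$. It therefore equals its Haar average, which is $\mathbb E\,\Pi^*(\mathcal S\in\widehat C\mid\mathcal D)$. Theorem 4.1 gives the first claim.

In the same way, the risk of an equivariant estimator is its expected loss under the oracle posterior. For the Bayes estimator, this exceeds the oracle's Bayes risk by at most twice the expected total variation distance. A Bayes risk is at most the minimax risk, which gives the second claim. ∎

*Proof of Corollary 4.4.* By Theorem 4.1, it suffices to treat the oracle. Take $U_0=U^*$ and $n\rho^2=C\ell(d+\ell^2)$. By Lemma 5.3, the oracle concentrates on $\{\|\theta\|\le\rho\}$. So does $\mathcal N_n$, by Markov's inequality.

At scale $1/n$, the oracle model has metric entropy and negative log prior mass $O(d\ell)$. Its regression functions are bounded, so the Hellinger and $L^2$ distances are equivalent. By [GGV00, Theorem 2.1], the regression function contracts in $L^2$ at the rate $\sqrt{d\ell/n}$.

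Hence, for $w$-most $R$, the difference $\Delta=g^*-g_R^*$ satisfies $\|\Delta\|_2\le C\rho$. Gaussian integration by parts gives $\|\nabla\Delta\|_2^2\le C\rho$, and thus $\|RMR^\top-M\|\le C\sqrt\rho$.

Apply (5.6) with $g=g^*$, $U=U^*$, constant $a$ and $B$, and $x=\ell^2$, together with a net of $\mathcal O_k$. The gradient of $\log L(g^*,U(\theta))$ at zero is $n\hat\theta M$, so
$$\|\nabla\log\pi_{g_R^*}(0)-n\hat\theta M\|\le Cn\rho^{3/2}.$$
The bound (5.4) holds for the present radius, with the same proof. It follows that the logarithmic gradients of $\pi_{g_R^*}$ and $\mathcal N_n$ differ by at most $Cn\rho^{3/2}$ on the whole ball.

By (5.1), the divergence of $\pi_{g_R^*}$ from $\mathcal N_n$ conditioned on the ball is at most $Cn\rho^3$. Their squared Wasserstein distance is at most $C\rho^3=o(d/n)$. Finally, $n\rho^3\to0$ when $\gamma<1/3$. Averaging over $R$ proves both claims. ∎

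### 5.5 Lemmas

In this section, $m=\int L(g,U)\,d\Pi$ denotes the marginal likelihood of a prior $\Pi$.

**Lemma 5.2 (Change of measure).**

*(a) For every event $\mathcal A$ involving $(g,U)$ and the data,*
$$\mathbb E\big[\Pi(\mathcal A\mid\mathcal D)\,\mathbf 1_{m\ge e^{-N}m^*}\big]\le e^N\int P_{g,U}(\mathcal A)\,d\Pi .$$

*(b) Suppose that $\Pi=\nu(dg)\,dU$, $N\ge\ell$ and $\nu(n\|g-g^*\|_2^2\le N/\ell)\ge e^{-N/2}$. Then $m\ge e^{-N}m^*$ w.h.p.*

*Proof.* For (a), bound $1/m$ by $e^N/m^*$. Then use Fubini's theorem and the fact that the data have density $m^*$.

For (b), let $m_0$ be the marginal likelihood when $\nu$ is conditioned on the given ball, so that $m\ge e^{-N/2}m_0$. Both $m^*$ and $m_0$ are mixtures over the same law of $U$. By joint convexity of the Kullback–Leibler divergence, $\mathbb E\log(m^*/m_0)\le N/(2\ell)$, whatever $d$ is. The negative part of $\log(m^*/m_0)$ has mean at most one. Markov's inequality concludes. ∎

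For a $b$-frame $U$ and a $k$-frame $U'$, put $\delta(U,U')=\|(I-UU^\top)U'\|$. If $b<k$, then $\delta\ge1$. If $b=k$, then $\sqrt2\,\delta$ is the Frobenius distance between the two projections.

**Lemma 5.3 (Localization).** *Let $\beta>0$, $d\le n$ and $N\to\infty$. For any prior such that $m\ge e^{-N}m^*$ w.h.p.,*
$$\mathbb E\,\Pi\big(\Gamma\le k,\ \ n\,\delta(U,U^*)^2>C(N+d\log(en/d))\mid\mathcal D\big)\to0 .$$

*Proof.* Let $f'(x)=g^*(U'^\top x)$. Define
$$H_i=f'(X_i)-\mathbb E[f'(X_i)\mid U^\top X_i],\qquad v=\mathbb EH_i^2,\qquad T=\sum_i\operatorname{sign}(Y_i)H_i .$$

We first bound $v$ from below. Let $c_1\le\dots\le c_k$ be the eigenvalues of $U'^\top UU^\top U'$. Let $\hat g_\alpha$ be the Hermite coefficients of $g^*$ in the corresponding eigenbasis. By Mehler's formula and Assumption 2.1,
$$v=\sum_\alpha\hat g_\alpha^2\Big(1-\prod_jc_j^{\alpha_j}\Big)\ge(1-c_1)\sum_{\alpha_1\ge1}\hat g_\alpha^2\ge\frac\lambda k\,\delta(U,U')^2 .$$

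The summands of $T$ are bounded by $2K$ and have variance at most $v$. Under $P_{g,U}$ they are centered, whatever $g$ is. Under $P_{g^*,U'}$ their mean is
$$\mathbb E\operatorname{Cov}\big(\chi(f'(X_i)),f'(X_i)\mid U^\top X_i\big)\ge c_0v,$$
because $\chi(t)=\mathbb E\operatorname{sign}(t+\varepsilon_1)$ has derivative at least $c_0=2\phi(K)$ on $[-K,K]$. By Bernstein's inequality, each of the following holds with probability at least $1-e^{-x}$:
$$T\le\tfrac14c_0nv+Cx\quad\text{under }P_{g,U},\qquad T\ge\tfrac34c_0nv-Cx\quad\text{under }P_{g^*,U'}.$$

The conditional expectation in $H_i$ is the average of $f'(UU^\top X_i+(I-UU^\top)\zeta)$ over an independent standard Gaussian vector $\zeta$. On $\Omega$, moving the frames by $t$ therefore changes $T$ and $nv$ by at most $Cnt^{\beta\wedge1}$. Take nets with $t^{\beta\wedge1}=d/n$. Their log-cardinality is at most $Cd\log(en/d)$.

Now let $x=C(N+d\log(en/d))$. The first inequality holds on $\Omega$ for all $U'$, outside an event of $P_{g,U}$-probability $e^{-2N}$. By Lemma 5.2(a), it holds for all $U'$ at most posterior draws $(g,U)$. The second inequality holds w.h.p. for $U'=U^*$ and all $U$ with at most $k$ columns. Together they give $nv\le Cx$. ∎

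**Lemma 5.4 (Curvature).** *Let $\beta>2$ and $d\ell\le n$. W.h.p., for every curve of $k$-frames with position $U$ and with derivatives $\dot U,\ddot U$ bounded by a given constant,*
$$\Big|-\frac1n\frac{d^2}{dt^2}\log L(g^*,U_t)-\operatorname{tr}(\dot UM\dot U^\top)\Big|\le C\Big(\|U-U^*\|+\|U^\top\dot U\|+\sqrt{d\ell^3/n}\Big).$$

*Proof.* With $Z_i=U^\top X_i$, minus the second derivative is the sum over $i$ of
$$\big(\nabla g^*(Z_i)^\top\dot U^\top X_i\big)^2-\big(Y_i-g^*(Z_i)\big)\Big(X_i^\top\dot U\,\nabla^2g^*(Z_i)\,\dot U^\top X_i+\nabla g^*(Z_i)^\top\ddot U^\top X_i\Big).$$
Since $(I-UU^\top)X_i$ is independent of $Z_i$, the first term has mean $\operatorname{tr}(\dot UM\dot U^\top)+O(\|U^\top\dot U\|^2)$. The second term has mean $O(\|U-U^*\|)$.

Replace $\varepsilon_i$ by $\varepsilon_i\mathbf 1_{|\varepsilon_i|\le\ell}$. This keeps the means and, w.h.p., changes nothing. The summands now have sub-exponential norm at most $C\ell$. Apply Bernstein's inequality on an $n^{-C}$-net of triples $(U,\dot U,\ddot U)$, whose log-cardinality is at most $Cd\ell$. The deviations are at most $C\sqrt{nd\ell^3}$. Hölder continuity of $\nabla^2g^*$ extends the bound to all triples on $\Omega$. ∎

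**Lemma 5.5 (Interpolation).** *Let $\ell\le\bar a\le n$, and let $\|\nabla f\|\le n^C$ on $\{\|z\|\le n\}$. Suppose that on each cube of side $1/\bar a$ meeting $\{\|z\|\le\ell\}$ there is a polynomial $p$ of degree less than $s$ with*
$$|f-p|+\|\nabla(f-p)\|/\bar a\le\epsilon .$$
*Then $\|\nabla f\|_\circ^2\le C_s\bar a^2(\|f\|_\circ^2+\epsilon^2+1/n)$.*

*Proof.* On such a cube $Q$, equivalence of norms and scaling give $\|\nabla p\|_{L^2(Q)}\le C_s\bar a\|p\|_{L^2(Q)}$. The density of $\mu$ varies by a bounded factor on $Q$. Sum over a grid of cubes. The region $\|z\|>\ell$ has $\mu$-measure at most $e^{-\ell^2/4}$ and is negligible. ∎

**Lemma 5.6 (The Gaussian process prior).** *Let $\nu$ be the law of the link given $\Gamma=k$, plain or bounded, and let $a_n=n^{1/(2\beta+k)}$.*

*(a) For $\beta>0$, we have $\nu(n\|g-g^*\|_2^2\le Ca_n^k)\ge\exp(-Ca_n^k\ell^{2k+1})$.*

*(b) For $\beta>2$ and small $\eta>0$, conditions (H1)–(H3) hold with*
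$$N_0=a_n^kn^\eta,\qquad a=a_nn^{O(\eta)},\qquad N=a_n^kn^{O(\eta)},$$
*and with $B=C\sqrt{N_0}$ for the plain prior and $B=\ell$ for the bounded prior.*

*Proof.* Write $W^t=W(t\,\cdot)$. We use three published facts.

* For $t\ge1$ and small $\epsilon$, we have $-\log\mathbb P(\sup_{[0,1]^k}|W^t|\le\epsilon)\le Ct^k\log^{k+1}(t/\epsilon)$ [VZ09, Lemma 4.6].
* For $f$ in the reproducing kernel Hilbert space $\mathbb H_t$ of $W^t$ and a symmetric set $\mathcal C$, we have $\mathbb P(W^t-f\in\mathcal C)\ge e^{-\|f\|^2_{\mathbb H_t}/2}\,\mathbb P(W^t\in\mathcal C)$ [VZ08].
* Symmetric convex events are positively correlated under a centered Gaussian law [Roy14].

(a) Let $t\in[a_n,2a_n]$, a range of prior mass at least $\exp(-Ca_n^k\ell^{k+1})$. Take a real Schwartz function $\varphi$ whose Fourier transform is supported in the unit ball and equals one near zero. Put
$$f=(g^*\mathbf 1_{\|z\|\le2\ell})*\big(t^k\varphi(t\,\cdot)\big).$$
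Then $f$ is bounded by a constant, and $|f-g^*|\le Ct^{-\beta}$ on $\{\|z\|\le\ell\}$. The spectral density of $W^t$ is at least $ct^{-k}$ on the Fourier support of $f$. Hence $\|f\|_{\mathbb H_t}^2\le Ct^k\ell^k$.

Consider the three symmetric convex events
$$\sup_{\|z\|\le\ell}|W^t|\le t^{-\beta},\qquad\sup_{\|z\|\le2n}|W^t|\le\ell/2,\qquad\int_{\|z\|>\ell}(W^t)^2d\mu\le1/n .$$
After rescaling, the first has probability at least $\exp(-Ct^k\ell^{2k+1})$. The other two have probability at least $1/2$. Intersect the three events and shift by $f$. The resulting links satisfy $n\|g-g^*\|_2^2\le Ca_n^k$ and the constraint of the bounded prior. This proves (a).

(b) Let $t=CN_0^{1/k}$, so that $\mathbb P(A>t)\le e^{-3N_0}$. Fix an integer $s>\max(\beta,4/\eta)$. Let $\mathcal G$ be the set of $C^s$ links with
$$|g|\le B,\qquad\|\nabla^sg\|\le Ct^s\sqrt{N_0}\qquad\text{on }\{\|z\|\le2n\}.$$
Apply Gaussian concentration to the suprema of $W$ and $\nabla^sW$ on each of the $n^C$ unit cubes covering $\{\|y\|\le2nt\}$. This gives $\nu(\mathcal G^c)\le e^{-2N_0}$. For the bounded prior, conditioning at most doubles probabilities. With (a), this proves (H1).

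Set $\bar a=tn^\eta$. On every cube of side $1/\bar a$ inside $\{\|z\|\le2n\}$, Taylor's formula approximates $g\in\mathcal G$ in the sense of Lemma 5.5 with $\epsilon=n^{-2}$. It approximates $g^*$ with $\epsilon=C\bar a^{-\beta}$, and $\bar a^{-2\beta}\le a_n^k/n$. Equivalence of norms on polynomials gives $\|\nabla g\|\le C\bar aB$. Lemma 5.5 then gives (H2) with $a=C\bar a$.

Finally, discretize the Taylor coefficients on the $C(\ell\bar a)^k$ cubes covering $\{\|z\|\le\ell\}$. This yields a net of log-cardinality at most $C(\ell\bar a)^k\ell$. Thus (H3) holds with $N=\bar a^kn^\eta$. ∎

## References

* [BE85] D. Bakry, M. Émery. Diffusions hypercontractives. *Séminaire de Probabilités XIX*, 1985.
* [BK12] P. Bickel, B. Kleijn. The semiparametric Bernstein–von Mises theorem. *Ann. Statist.* 40, 2012.
* [BKM+19] J. Barbier, F. Krzakala, N. Macris, L. Miolane, L. Zdeborová. Optimal errors and phase transitions in high-dimensional generalized linear models. *PNAS* 116, 2019.
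* [BL00] S. Bobkov, M. Ledoux. From Brunn–Minkowski to Brascamp–Lieb and to logarithmic Sobolev inequalities. *Geom. Funct. Anal.* 10, 2000.
* [Cas12] I. Castillo. A semiparametric Bernstein–von Mises theorem for Gaussian process priors. *Probab. Theory Related Fields* 152, 2012.
* [CR15] I. Castillo, J. Rousseau. A Bernstein–von Mises theorem for smooth functionals in semiparametric models. *Ann. Statist.* 43, 2015.
* [Eat89] M. Eaton. *Group Invariance Applications in Statistics*. IMS, 1989.
* [GGV00] S. Ghosal, J. Ghosh, A. van der Vaart. Convergence rates of posterior distributions. *Ann. Statist.* 28, 2000.
* [JT21] S. Jiang, S. Tokdar. Variable selection consistency of Gaussian process regression. *Ann. Statist.* 49, 2021.
* [Kat23] A. Katsevich. Improved dimension dependence in the Bernstein–von Mises theorem via a new Laplace approximation bound. arXiv:2308.06899.
* [KGB22] M. Kasprzak, R. Giordano, T. Broderick. How good is your Laplace approximation of the Bayesian posterior? arXiv:2209.14992.
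* [LLHL21] Q. Lin, X. Li, D. Huang, J. Liu. On the optimality of sliced inverse regression in high dimensions. *Ann. Statist.* 49, 2021.
* [LZL18] Q. Lin, Z. Zhao, J. Liu. On consistency and sparsity for sliced inverse regression in high dimensions. *Ann. Statist.* 46, 2018.
* [MBM18] S. Mei, Y. Bai, A. Montanari. The landscape of empirical risk for nonconvex losses. *Ann. Statist.* 46, 2018.
* [MV26] A. Magra, A. van der Vaart. Efficient Bayesian inference in strictly semi-parametric linear inverse problems. arXiv:2602.00901.
* [MZ13] Y. Ma, L. Zhu. Efficient estimation in sufficient dimension reduction. *Ann. Statist.* 41, 2013.
* [OBL24] E. Odin, F. Bachoc, A. Lagnoux. Contraction rates and projection subspace estimation with Gaussian process priors in high dimension. arXiv:2403.03540.
* [Ros26] P. Rosa. Semiparametric Bernstein–von Mises theorems from Stein's method. arXiv:2609.37939.
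* [Roy14] T. Royen. A simple proof of the Gaussian correlation conjecture extended to some multivariate gamma distributions. *Far East J. Theor. Stat.* 48, 2014.
* [SUI24] K. Sawaya, Y. Uematsu, M. Imaizumi. High-dimensional single-index models: link estimation and marginal inference. arXiv:2404.17812.
* [Tok11] S. Tokdar. Dimension adaptability of Gaussian process models with variable selection and projection. arXiv:1112.0716.
* [TZG10] S. Tokdar, Y. Zhu, J. Ghosh. Bayesian density regression with logistic Gaussian process and subspace projection. *Bayesian Anal.* 5, 2010.
* [VZ08] A. van der Vaart, H. van Zanten. Reproducing kernel Hilbert spaces of Gaussian priors. *IMS Collections* 3, 2008.
* [VZ09] A. van der Vaart, H. van Zanten. Adaptive Bayesian estimation using a Gaussian random field with inverse Gamma bandwidth. *Ann. Statist.* 37, 2009.
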